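\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\dhm}{\,\mathrm{d}\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\gsbd}{\mathrm{GSBD}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}

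\begin{document}

\title[Fracture evolution with healing]{Quasistatic fracture evolution\\ with healing and memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 49Q20, 74A45, 74R10.}
\keywords{Brittle materials, variational fracture, crack healing, free discontinuity problem, quasistatic evolution, jump transfer.}

\begin{abstract}
We prove the existence of quasistatic evolutions for brittle fracture with healing in linearized elasticity. The result holds in every dimension, for compressible and incompressible materials, and for cracks of arbitrary topology. The toughness may depend on how often a point has been broken and on a nonlocal average of this number. This removes the restrictions on dimension and topology from the existence theorem of Francfort, Giacomini, and Lopez-Pamies \cite{FGL}, and it covers the two features left open there, incompressibility and history-dependent toughness. We also show that evolutions may fail to exist if a healed surface is tougher than the material next to it. The proof combines a weighted jump transfer in $\mathrm{GSBD}$, valid in all dimensions, with an induction over the fracture events at each material point.
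\end{abstract}

\maketitle

\section{Introduction}

Most mathematical theories of fracture assume that a crack, once formed, is permanent. In the variational model of {\sc Francfort and Marigo} \cite{FM}, this assumption is also an analytical tool, because it makes the crack a monotone function of time. Some materials violate it. In experiments on silicone elastomers, internal cracks have been seen to disappear upon unloading, and the response in later cycles depends on the earlier ones \cite{PLLR,KFL}. A model for such materials has to allow cracks to shrink, and it has to record where they have been.

The aim of this paper is to give an existence theory for such a model with a free crack path. We follow {\sc Francfort, Giacomini, and Lopez-Pamies} \cite{FGL}, who split the fracture energy into a stored and a dissipated part. A displacement $u$ of a body $\Omega\subseteq\R^d$ with crack $K$ stores the energy
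\begin{equation}\label{eq:intro1}
\int_{\Omega\setminus K}\frac12\,\mathbb{C}e(u):e(u)\dd x+\gamma\,\hm^{d-1}(K),
\end{equation}
where $e(u)$ is the symmetrized gradient, $\mathbb C$ is the elasticity tensor, and $\gamma>0$. Changing the crack from $K$ to $K'$ dissipates
\begin{equation}\label{eq:intro2}
\int_{K'\setminus K}\kappa\dd\hm^{d-1}.
\end{equation}
No inclusion between $K$ and $K'$ is required. The part $K\setminus K'$ heals, and its stored energy is recovered. An evolution is characterized by \emph{i)} global stability and \emph{ii)} an energy balance, as in the general theory of rate-independent systems \cite{MR}.

For irreversible cracks, existence was first proved in the plane for closed cracks with a bounded number of components, by {\sc Dal Maso and Toader} \cite{DT} and {\sc Chambolle} \cite{Cha}. {\sc Francfort and Larsen} \cite{FL} removed these restrictions for scalar displacements by means of their \emph{jump transfer lemma}. Their approach was extended to nonlinear elasticity in \cite{DFT} and to planar linearized elasticity by {\sc Friedrich and Solombrino} \cite{FS}. The theory with healing has remained at the first of these stages. To our knowledge, the only existence result for \eqref{eq:intro1}--\eqref{eq:intro2} with a free crack path is that of \cite{FGL}. It requires $d=2$, a constant $\kappa$, and closed cracks with a preset maximal number of components. Near incompressibility and a toughness depending on the cumulative history of fracture and healing are named there as open issues, even for this class of cracks.

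Our main result, Theorem \ref{thm:main}, gives existence in every dimension with \emph{no restriction on the cracks}. Exact incompressibility is allowed, and the toughness may have the form
\[
\kappa=\kappa_{N(t,x)}\big(x,\zeta(t,x)\big).
\]
Here $N(t,x)$ is the number of times that $x$ has been broken up to time $t$, and $\zeta$ is a spatial average of $N$. These are sharp-interface analogues of the cumulated history variable in the phase-field theory of \cite{KFL}. The dependence on $N$ describes a weak scar along a healed crack, and the dependence on $\zeta$ describes a toughening of the surrounding region. The direction of the first effect matters: Proposition \ref{prop:nonex} gives an example with tough scars in which no evolution exists.

Let us explain the three difficulties in the proof, which is based on time discretization. The first is that \eqref{eq:intro2} is not lower semicontinuous under the natural convergence of jump sets. A part of the old crack whose opening tends to zero is invisible in the limit, although it can be used for free along the sequence. We show that such parts cannot occur for stable states, since healing them would lower the energy (Lemma \ref{lem:ident}).

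The second difficulty is that this argument needs a jump transfer under a bound on the symmetrized gradient only. The one in \cite{FS} rests on the planar piecewise Korn inequality of {\sc Friedrich} \cite{Fri}. We prove directly, in every dimension, that a crack which permits a macroscopic opening at small strain separates the body, up to a set of small area (Theorem \ref{thm:sep}). The idea is to view the cracked body as a linkage of almost rigid dyadic cubes. At small cost we cut all hinges, and all chains with more than polynomially many cubes per generation. Along the remaining chains, lever effects amplify errors only at a subexponential rate, so these chains cannot produce an opening.

The third difficulty comes from the memory. A limiting scar may be approximated by an oscillating surface, or by several parallel surfaces. Reopening it is then more expensive along the sequence than in the limit, and stability does not pass to the limit. {\sc Crismale and Friedrich} \cite{CF} recently met the same obstruction in scalar cohesive fracture. They overcame it by starting from a relaxed stability condition, proving convergence of the surface energies, and deducing stability last. We adopt this order. In our setting the relaxed condition yields a nonnegative defect measure of small mass. Almost every point is broken only finitely often, and an induction over these events shows that the limiting cracks and scars have multiplicity one (Proposition \ref{prop:mult}).

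We point out the limits of the result. As in \cite{FGL}, the model is geometrically linear, and we impose no non-interpenetration condition. We also do not treat the borderline laws in which scars are exactly as tough as virgin material at some stages of the history and weaker at others.

Section \ref{sec:setting} contains the model and the results, and Section \ref{sec:prelim} recalls known facts on $\mathrm{GSBD}$. The jump transfer is proved in Section \ref{sec:transfer}. In Section \ref{sec:compact} we construct the time-discrete evolutions and their limit. Section \ref{sec:relaxed} identifies the limiting memory variables, and Section \ref{sec:proof} concludes the proof. The counterexample is given in Appendix \ref{sec:app}.

\section{Setting and main results}\label{sec:setting}

\subsection{Basic notation}
\begin{itemize}[leftmargin=2em]
\item We fix $d\ge2$ and bounded Lipschitz domains $\Omega\subseteq\Omega'\subseteq\R^d$ with $\Omega_D:=\Omega'\setminus\overline\Omega\neq\emptyset$.
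\item We write $|E|$ for the Lebesgue measure, $\hm:=\hm^{d-1}$ for the Hausdorff measure, and $\partial^*E$ for the essential boundary. A bounded set with $\hm(\partial^*E)<\infty$ has finite perimeter \cite[4.5.11]{Fed}. For Caccioppoli partitions we refer to \cite{AFP}.
\item Relations between cracks, and between functions defined on them, are meant up to $\hm$-null sets.
\item A \emph{rigid motion} is an affine map with skew-symmetric gradient.
\item $\gsbd(U)$ consists of all $u\in\mathrm{GSBD}(U)$ with $e(u)\in L^2$ and $\hm(J_u)<\infty$, see \cite{DM}. The jump set $J_u$ is rectifiable, $u$ has one-sided traces on rectifiable sets, and $u\chi_E\in\gsbd(U)$ if $E$ has finite perimeter.
\item The total mass of a measure $\mu$ is $\|\mu\|$. Weak* convergence of measures is understood in duality with $C(\overline{\Omega'})$.
\end{itemize}

\subsection{Energy and toughness}
Let $\mathbb M$ be either $\R^{d\times d}_{\rm sym}$ (compressible case) or its subspace of trace-free matrices (incompressible case). A \emph{boundary datum} is a function $g\in H^1(\Omega';\R^d)$ with $e(g)\in\mathbb M$ a.e. The corresponding admissible displacements are
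\[
\Ad(g):=\{u\in\gsbd(\Omega')\colon u=g\text{ on }\Omega_D,\ e(u)\in\mathbb M\text{ a.e.}\}.
\]
The loading is a curve of boundary data $h\in W^{1,1}((0,T);H^1(\Omega';\R^d))$. Let $\mathbb C$ be a bounded measurable field of symmetric tensors which is uniformly positive definite on $\R^{d\times d}_{\rm sym}$. Given $\gamma>0$, we set
\[
\langle u,v\rangle:=\int_\Omega\mathbb Ce(u):e(v)\dd x,\qquad W(u):=\tfrac12\langle u,u\rangle,\qquad \En(u):=W(u)+\gamma\hm(J_u).
\]
The toughness is described by functions $\kappa_i\colon\overline{\Omega'}\times[0,\infty)\to[\kappa_*,\kappa^*]$, $i=0,1,2,\ldots$, where $0<\kappa_*\le\kappa^*<\infty$. We assume:
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} Each $\kappa_i$ is continuous, and nondecreasing in the second variable.
\item\label{K2} Either (a) $\kappa_i=\kappa_0$ for all $i\ge1$, or (b) $\kappa_i<\kappa_0$ everywhere for all $i\ge1$.
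\end{enumerate}
In case (b), no monotonicity in $i$ is required. We also fix a continuous kernel $\varrho\colon\overline{\Omega'}\times\overline{\Omega'}\to[0,\infty)$.

\subsection{Quasistatic evolution with healing}
Consider Borel sets $K(t)\subseteq\Omega'$, $t\in[0,T]$. For a partition $\pi=\{0=s_0<\dots<s_m=t\}$ of $[0,t]$, let
\[
N_\pi:=\chi_{K(0)}+\sum_{j=1}^m\chi_{K(s_j)\setminus K(s_{j-1})}.
\]
This function increases when $\pi$ is refined. We say that $K$ has \emph{finite variation} if $\sup_\pi\int N_\pi\dhm<\infty$. In this case, let $N(t)$ be the increasing limit of $N_\pi$ along nested partitions of $[0,t]$ for which $\int N_\pi\dhm$ tends to its supremum. Then $N(t)\ge N_\pi$ for every partition $\pi$ of $[0,t]$, so $N(t)$ is well defined $\hm$-a.e., and
\begin{equation}\label{eq:Nsuper}
N(t)\ge N(s)+\chi_{K(t)\setminus K(s)}\qquad\text{for }s\le t.
\end{equation}
The nonlocal history variable and the current toughness are
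\begin{equation}\label{eq:tough}
\zeta(t,x):=\int\varrho(x,y)N(t,y)\dhm(y),\qquad \kk(t,x):=\kappa_{N(t,x)}\big(x,\zeta(t,x)\big).
\end{equation}
The dissipation along $\pi$ is
\[
\Di_\pi:=\sum_{j=1}^m\int_{K(s_j)\setminus K(s_{j-1})}\kk(s_{j-1})\dhm .
\]

\begin{definition}\label{def:evol}
A family $u(t)\in\Ad(h(t))$, $t\in[0,T]$, with cracks $K(t):=J_{u(t)}$ is a \emph{quasistatic evolution with healing} if the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item \emph{(Regularity).} $K$ has finite variation, and $t\mapsto e(u(t))\in L^2$ is bounded and measurable.
\item \emph{(Stability).} For all $t\in[0,T]$ and all $v\in\Ad(h(t))$,
\begin{equation}\label{eq:S}
\En(u(t))\le\En(v)+\int_{J_v\setminus K(t)}\kk(t)\dhm .
\end{equation}
\item \emph{(Energy balance).} For all $t\in[0,T]$, the sums $\Di_\pi$ have a limit $\Di(t)$ as the mesh of the partition $\pi$ of $[0,t]$ tends to zero, and
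\begin{equation}\label{eq:E}
\En(u(t))+\Di(t)=\En(u(0))+\int_0^t\langle u(s),\dot h(s)\rangle\dd s .
\end{equation}
\end{enumerate}
\end{definition}

There is no need to consider cracks larger than the jump set. Since $\gamma>0$, they are never stable, and as competitors they are more expensive.

If $N_\pi(x)=N(t,x)<\infty$, then \eqref{eq:Nsuper} is an equality at $x$ for consecutive nodes of $\pi$. For $\varrho=0$, dominated convergence therefore gives
\begin{equation}\label{eq:Dlocal}
\Di(t)=\int\sum_{N(0,x)\le i<N(t,x)}\kappa_i(x,0)\dhm(x).
\end{equation}
For a constant toughness we get $\Di(t)=\sup_\pi\Di_\pi$, and Definition \ref{def:evol} is the weak formulation of the model in \cite{FGL}.

\subsection{Main result}
We call $u_0\in\Ad(h(0))$ \emph{stable} if it satisfies \eqref{eq:S} at $t=0$ with $K(0)=J_{u_0}$ and $N(0)=\chi_{J_{u_0}}$. Every minimizer of $\En$ on $\Ad(h(0))$ is stable.

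\begin{theorem}[Existence of evolutions with healing]\label{thm:main}
Let $d\ge2$, and assume \ref{K1} and \ref{K2}. In both the compressible and the incompressible case, for every stable $u_0\in\Ad(h(0))$ there is a quasistatic evolution with healing such that $u(0)=u_0$.

Moreover, a subsequence of the time-discrete evolutions $(u_n,K_n,N_n)$ defined by \eqref{eq:scheme} satisfies, for every $t\in[0,T]$,
\[
e(u_n(t))\to e(u(t))\ \text{ in }L^2,\qquad \hm\res K_n(t)\overset{*}{\rightharpoonup}\hm\res K(t),\qquad N_n(t)\hm\overset{*}{\rightharpoonup}N(t)\hm,
\]
and the discrete dissipations converge to $\Di(t)$.
\end{theorem}

Assumption \ref{K2} cannot be dropped.

\begin{proposition}[Nonexistence for tough scars]\label{prop:nonex}
Let $\varrho=0$ and $\kappa_i(x,z)=k_i+|x_1|$, where $(k_i)_i$ is bounded and $k_i>k_0=3$ for all $i\ge1$. There are $\Omega$, $\Omega'$, $\mathbb C$, $\gamma$, $h$, and a stable $u_0$ such that the compressible problem has no quasistatic evolution with healing starting from $u_0$.
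\end{proposition}

\begin{remark}[Closed cracks]
Consider the compressible case with constant $\mathbb C$. By \eqref{eq:S},
\[
W(u(t))+\gamma\hm(K(t)\cap B)\le W(v)+(\gamma+\kappa^*)\hm(J_v\cap B)
\]
whenever $B\Subset\Omega$ is a ball and $\{v\ne u(t)\}\Subset B$. Thus $u(t)$ is a Griffith quasiminimizer with zero gauge in the sense of {\sc Friedrich, Labourie, and Stinson} \cite{FLS}. Their density theorem gives $\hm(K(t)\cap B_r(x))\ge cr^{d-1}$ for all $x\in\overline{K(t)}$ with $B_r(x)\subseteq\Omega$, where $c>0$ does not depend on $t$, and $\hm(\Omega\cap\overline{K(t)}\setminus K(t))=0$. So the cracks of Theorem \ref{thm:main} are essentially closed in $\Omega$ at all times.
\end{remark}

\section{Preliminaries: Korn's inequality, density, and compactness}\label{sec:prelim}

We use the following known results. In all of them, $U\subseteq\R^d$ is a bounded Lipschitz domain.

\begin{theorem}[{\cite{CCS}}]\label{thm:korn}
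For $u\in\gsbd(U)$ there are $\omega\subseteq U$ and $w\in H^1(U;\R^d)$ with
\[
w=u\text{ on }U\setminus\omega,\qquad|\omega|\le C\hm(J_u)^{\frac d{d-1}},\qquad\|e(w)\|_{L^2(U)}\le C\|e(u)\|_{L^2(U)}.
\]
The constant $C=C(U)$ is invariant under translations and dilations of $U$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1]{CC19}}]\label{thm:dens}
For $u\in\gsbd(U)$ there are $u_n\in\gsbd(U)$ with relatively closed jump sets such that $u_n\to u$ in measure, $e(u_n)\to e(u)$ in $L^2$, and $\hm(J_{u_n}\triangle J_u)\to0$.
\end{theorem}

\begin{lemma}[Nitsche's reflection, {\cite[Lem.~2.8]{CC19}}]\label{lem:refl}
Let $P\subseteq\R^{d-1}$ be an open cube and $r>0$. Every $v\in\gsbd(P\times(0,r))$ has an extension $\hat v\in\gsbd(P\times(-r/2,r))$ with $\|e(\hat v)\|_{L^2}\le C\|e(v)\|_{L^2}$ and $\hm(J_{\hat v})\le C\hm(J_v)$, where $C=C(d)$.
\end{lemma}

\begin{theorem}[{\cite[Thm.~1.1]{CC23}}]\label{thm:cc}
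Let $u_n\in\gsbd(\Omega')$ with $\sup_n(\|e(u_n)\|_{L^2}+\hm(J_{u_n}))<\infty$. Along a subsequence, there are a Caccioppoli partition $(P_j)_j$ of $\Omega'$, rigid motions $a_n^j$, and $u\in\gsbd(\Omega')$ such that
\begin{equation}\label{eq:conv}
\begin{gathered}
u_n-\sum\nolimits_ja_n^j\chi_{P_j}\to u\ \text{ a.e.},\qquad e(u_n)\rightharpoonup e(u)\ \text{ in }L^2,\\
|a_n^i-a_n^j|\to\infty\ \text{ a.e.\ for }i\ne j.
\end{gathered}
\end{equation}
\end{theorem}

We write $u_n\rightsquigarrow u$ if the bound in Theorem \ref{thm:cc} holds and \eqref{eq:conv} is satisfied for a partition with $\Omega'\cap\bigcup_j\partial^*P_j\subseteq J_u$.

\begin{lemma}\label{lem:compact}
Let $g_n\to g$ in $H^1$ be boundary data, and let $u_n\in\Ad(g_n)$ with $\sup_n\En(u_n)<\infty$. Then $u_n\rightsquigarrow u$ along a subsequence, for some $u\in\Ad(g)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:cc}. If $|P_j\cap\Omega_D|>0$, then $a_n^j$ converges in measure on this set, and hence uniformly on $\Omega'$. So there is only one such index, say $j=0$. Adding $\lim_na_n^0$ to $u$ on $P_0$, we may assume $a_n^0=0$. Then $u\in\Ad(g)$.

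For $j=1,2,\ldots$ in turn, add a constant $c_j$ with $|c_j|\le1$ to $u$ on $P_j$, and subtract it from $a_n^j$. For all but countably many choices of $c_j$, the two traces of the new function differ $\hm$-a.e.\ on $\partial^*P_j\cap\partial^*P_i$ for all $i<j$. The resulting function has the required properties.
\end{proof}

\section{Jump transfer in arbitrary dimension}\label{sec:transfer}

\subsection{Open cracks almost separate}
Let $Q:=(-1,1)^d$. Under a bound on the full gradient, the following statement would come from the coarea formula, as in \cite{FL}. We apply a coarea argument instead to a distance function on a graph of cubes, following the classical duality between cuts and lengths of paths.

\begin{theorem}[Separation]\label{thm:sep}
For $M\ge1$ and $\eta\in(0,1)$ there is $\delta>0$ with the following property. Let $u\in\gsbd(2Q)$ and let $a^\pm$ be rigid motions such that
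\begin{gather*}
\hm(J_u)\le M,\qquad\|e(u)\|_{L^2(2Q)}\le\delta,\qquad\sup\nolimits_Q|a^+-a^-|\ge1,\\
|\{x\in2Q\colon\pm x_d>0,\ |u(x)-a^\pm(x)|>\delta\}|\le\delta .
\end{gather*}
Then there is a set $E\subseteq Q$ of finite perimeter with
\[
Q\cap\{x_d>\eta\}\subseteq E\subseteq\{x_d>-\eta\},\qquad\hm(Q\cap\partial^*E\setminus J_u)\le\eta .
\]
\end{theorem}

\begin{proof}
In this proof $C$ depends only on $d$. By Theorem \ref{thm:dens}, after changing $M$, $\eta$, and $\delta$ by a factor two, we may assume that $J:=J_u$ is relatively closed. We fix a Borel representative of $u$. It suffices to find, for each small $\sigma>0$ and for $\delta=\delta(d,M,\sigma)\le\sigma$, a set $E'\subseteq Q$ with
\begin{equation}\label{eq:goal}
|E'\triangle(Q\cap\{x_d>0\})|+\hm(Q\cap\partial^*E'\setminus J)\le C\sigma .
\end{equation}
Indeed, by Fubini's theorem there is then $s\in(0,\eta)$ such that adding $Q\cap\{x_d>s\}$ to $E'$ and removing $\{x_d\le-s\}$ creates new boundary in $Q$ of area at most $C\sigma/\eta$.

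\emph{Step 1 (Cubes and their rigid motions).} Let $\ell_k:=2^{-k}$ and $\vartheta_k:=(\sigma/(Mk^2))^2$. Fix $k_0\ge3$ with $M\vartheta_{k_0}^{1-d}\ell_{k_0}\le\sigma$. For $k\ge k_0$ and $z\in\ell_k\mathbb Z^d$, consider the cubes
\[
q=z+[s_k,s_k+\ell_k]^d\ \subseteq\ \hat q=z+(0,2\ell_k)^d\ \subseteq\ q^*=z+(-2\ell_k,4\ell_k)^d,
\]
where the shift $s_k\in(0,\ell_k)$ is chosen below. We keep only those $z$ for which $\hat q$ meets $Q$, so that $q^*\subseteq2Q$, and we call $q$ a cube of \emph{generation} $k$. It is \emph{good} if $\hm(J\cap q^*)\le(\vartheta_k\ell_k)^{d-1}$, and \emph{bad} otherwise. Then
\begin{equation}\label{eq:bad}
\#\{\text{bad cubes of generation }k\}\le CM(\vartheta_k\ell_k)^{1-d}.
\end{equation}
For every cube $q$ of generation $k$, good or bad, put $H_q:=\hm(J\cap\hat q)$. We apply Theorem \ref{thm:korn} on $\hat q$, followed by the Korn--Poincar\'e and Chebyshev inequalities. This gives a rigid motion $a_q$ such that $\omega_q:=\{x\in\hat q\colon|u(x)-a_q(x)|>\sqrt\delta\,\ell_k^{1/4}\}$ satisfies
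\begin{equation}\label{eq:omega}
|\omega_q|\le CH_q\min\big\{\ell_k,H_q^{1/(d-1)}\big\}+C\delta^{-1}\ell_k^{3/2}\|e(u)\|_{L^2(\hat q)}^2 .
\end{equation}
(If the minimum equals $\ell_k$, this follows from $|\omega_q|\le|\hat q|$.) Neither $a_q$ nor $\omega_q$ depends on the shifts.

Let $Z_k$ be the union of the sets $\omega_q$ over all cubes of generation $j\ge k$ with $H_q\le(\vartheta_k\ell_k)^{d-1}$. Bounding the minimum in \eqref{eq:omega} by the geometric mean, we get
\[
|Z_k|\le C\sum_{j\ge k}\big(M(\ell_j\vartheta_k\ell_k)^{1/2}+\delta\ell_j^{3/2}\big)\le C\sigma k^{-2}\ell_k .
\]
By Fubini's theorem we can choose $s_k$ such that the faces of the cubes of generation $k$ meet $Z_k$ in a set of area at most $C\sigma k^{-2}$. The union $Z$ of these sets over $k$ satisfies $\hm(Z)\le C\sigma$. If $p$ is a good cube of generation $k$ and $y\in\partial p\setminus Z$, then
\begin{equation}\label{eq:face}
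|u(y)-a_q(y)|\le\sqrt\delta\,\ell_j^{1/4}\quad\text{for every cube $q\ni y$ of generation $j\ge k$},
\end{equation}
because $\hat q\subseteq p^*$ and thus $\omega_q\subseteq Z_k$.

\emph{Step 2 (Removing the hinges).} Call a sequence of numbers in $[1,\infty)$ \emph{tame} if it is nondecreasing, grows at most polynomially in $k$, and depends only on $d$, $M$, $\sigma$. Let $\mathcal V_{k_0}$ consist of all cubes of generation $k_0$. For $k>k_0$, let $\mathcal V_k$ consist of the cubes of generation $k$ which meet a bad cube of generation $k-1$. We put $\mathcal V_{k_0-1}:=\emptyset$ and $\mathcal V:=\bigcup_k\mathcal V_k$. By \eqref{eq:bad}, we have $\#\mathcal V_k\le L_k\ell_k^{1-d}$ for a tame sequence $L_k$. We choose tame sequences $A_k$, $D_k$, $R_k$, in this order, such that
\begin{equation}\label{eq:tame}
\sum_kL_k\sum_{j\ge k}\frac1{A_j}\le\sigma,\qquad 2\sqrt d\sum_{j\ge k-1}A_j\ell_j\le D_k\ell_k,\qquad\sum_k\frac{L_kD_k^{2d-2}}{R_k}\le\sigma .
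\end{equation}
All indices in these sums are at least $k_0$. For $q\in\mathcal V_k$, let $B_q$ be the open ball of radius $2D_k\ell_k$ around the center of $q$.

Let $q\in\mathcal V_k$ and $p\in\mathcal V_{k-1}\cup\mathcal V_k$ with $p\subseteq B_q$, and suppose that $F:=\nabla(a_p-a_q)\neq0$. Since $F$ is skew-symmetric, it has an invariant $2$-plane on which it is a rotation multiplied by the operator norm $\|F\|$. The orthogonal complement is invariant as well. Projecting onto the plane, we find an affine subspace $\Pi$ of dimension $d-2$ with
\[
|a_p(y)-a_q(y)|\ge\|F\|\dist(y,\Pi)\qquad\text{for all }y\in\R^d .
\]
The tube $\{y\in B_q\colon\dist(y,\Pi)<\ell_k/R_k\}$ is convex and has perimeter at most $CD_k^{d-2}\ell_k^{d-1}/R_k$. Let $\Theta$ be the union of all these tubes, an open set. For each $q$ there are at most $CD_k^d$ choices of $p$. Hence \eqref{eq:tame} and the isoperimetric inequality give
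\begin{equation}\label{eq:Theta}
\hm(\partial^*\Theta)+|\Theta|\le C\sigma .
\end{equation}
With $\Lambda_k:=1+4D_kR_k$, all pairs $p,q$ as above, including those with $F=0$, satisfy
\begin{equation}\label{eq:stiff}
|a_p(x)-a_q(x)|\le\Lambda_k|a_p(y)-a_q(y)|\qquad\text{for }x\in B_q,\ y\in B_q\setminus\Theta .
\end{equation}

\emph{Step 3 (Short chains are stiff).} Two cubes $p\in\mathcal V_k$ and $q\in\mathcal V_k\cup\mathcal V_{k+1}$ are \emph{linked at} $y$ if
\[
y\in p\cap q\setminus\Theta\qquad\text{and}\qquad|a_p(y)-a_q(y)|\le2\sqrt\delta\,\ell_k^{1/4}.
\]
We regard this relation as symmetric. A \emph{chain} is a sequence $q_0,\dots,q_m\in\mathcal V$ in which consecutive cubes are linked. Its \emph{length} is $\sum_{l=1}^m1/A_{k(l)}$, where $k(l)$ is the generation of $q_l$. A good cube $q$ of generation $k_0$ is a \emph{top} cube if $\hat q\subseteq\{x_d>0\}$, and a \emph{bottom} cube if $\hat q\subseteq\{x_d<0\}$. We claim that, for small $\delta$,
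\begin{equation}\label{eq:claim}
\text{every chain from a top cube to a bottom cube has length at least }1 .
\end{equation}

Suppose that $q_0,\dots,q_m$ is such a chain of length less than $1$. Then generation $k$ occurs at most $2A_k$ times in it. Let $q_{l-1}$ and $q_l$ be linked at $y_l$, write $a_l:=a_{q_l}$, and define the gaps
\[
g_{ij}:=\min_{i<l\le j}|a_i(y_l)-a_j(y_l)|,\qquad 0\le i<j\le m .
\]
Call $(i,j)$ an \emph{arch} if $k(l)\ge\max\{k(i),k(j)\}$ for all $i<l<j$. The pairs $(0,m)$ and $(l-1,l)$ are arches.

Let $(i,j)$ be an arch with $j\ge i+2$. Choose $r$ with $i<r<j$ for which $k:=k(r)$ is minimal. Then $(i,r)$ and $(r,j)$ are arches. Moreover, $k(i),k(j)\in\{k-1,k\}$, since generations change by at most one along a link. By \eqref{eq:tame}, the connected set $q_i\cup\dots\cup q_j$ lies in $B_{q_r}$. Thus \eqref{eq:stiff} applies to both pairs $q_i,q_r$ and $q_j,q_r$. We evaluate $a_i-a_j$ at the point which attains the larger of the gaps $g_{ir}$ and $g_{rj}$, and use \eqref{eq:stiff} for the other pair. This gives
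\begin{equation}\label{eq:lever}
g_{ij}\le\max\{g_{ir},g_{rj}\}+\Lambda_k\min\{g_{ir},g_{rj}\}.
\end{equation}
The point is that only the smaller gap is amplified. Let $n_k:=\lceil\log_2(1+\Lambda_k)\rceil$, which is nondecreasing and of order $O(\log k)$. By the binomial formula, $(1+\tau^{1/n_k})^{n_k}\ge1+(2^{n_k}-1)\tau\ge1+\Lambda_k\tau$ for $\tau\in[0,1]$. So \eqref{eq:lever} implies $g_{ij}^{1/n_k}\le g_{ir}^{1/n_k}+g_{rj}^{1/n_k}$. Consequently, the numbers
\[
f_{ij}:=\min\{1,g_{ij}\}^{1/n_{\max\{k(i),k(j)\}}}
\]
satisfy $f_{ij}\le\min\{1,g_{ij}\}^{1/n_k}\le f_{ir}+f_{rj}$. By induction on $j-i$,
\[
f_{0m}\le\sum_{l=1}^mf_{l-1,l}\le\sum_{k\ge k_0}4A_k\big(3\sqrt\delta\,2^{-k/4}\big)^{1/n_k}.
\]
The last series does not depend on $u$ or on the chain. It converges, because $A_k$ grows polynomially and $n_k=O(\log k)$. By dominated convergence it tends to zero as $\delta\to0$. The whole chain lies in $B_{q_0}$, so \eqref{eq:stiff} shows that $\sup_{q_0}|a_0-a_m|$ is as small as we wish for small $\delta$. The same then holds for $\sup_Q|a_0-a_m|$, since $k_0$ is fixed and the maps are affine.

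On the other hand, \eqref{eq:omega} gives $|\omega_{q_0}|\le C(\vartheta_{k_0}\ell_{k_0})^d+C\delta$. If first $\sigma$ and then $\delta$ is small, we therefore have $|a_0-a^+|\le\sqrt\delta+\delta$ on at least half of $\hat q_0$. This yields $\sup_Q|a_0-a^+|\le C\ell_{k_0}^{-1}\sqrt\delta$. The same bound holds for $a_m-a^-$. For small $\delta$ we reach a contradiction to $\sup_Q|a^+-a^-|\ge1$, and \eqref{eq:claim} follows.

\emph{Step 4 (The separating set).} For $q\in\mathcal V$, let $\phi(q)$ be the minimum of $1$ and the infimum of the lengths of all chains from a top cube to $q$. Then $\phi=0$ on top cubes, and $\phi=1$ on bottom cubes by \eqref{eq:claim}. The \emph{cell} $P_q$ of a good cube $q$ of generation $k$ is $Q\cap\operatorname{int}q$ minus all good cubes of generation less than $k$. The cells are open and disjoint. Each point of $\overline{P_q}$ lies in a bad cube of every generation $k_0\le j<k$. In particular, $q\in\mathcal V$ if $P_q\ne\emptyset$. Since $J$ is closed, each point of $Q\setminus J$ has a neighborhood which is covered by finitely many cells, up to a Lebesgue null set. For $\tau\in(0,1)$, set
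\[
E_\tau:=\bigcup\{P_q\colon q\in\mathcal V\text{ good},\ \phi(q)\le\tau\}\setminus\Theta .
\]
Up to a null set, $E_\tau$ differs from $Q\cap\{x_d>0\}$ only in $\Theta$, in the bad cubes of generation $k_0$, and in $\{|x_d|\le2\ell_{k_0}\}$. This gives the volume bound in \eqref{eq:goal}.

Let $Y_\tau$ be the set of points in $Q\setminus(Z\cup\Theta)$ which belong to $\overline{P_q}\cap\overline{P_{q'}}$ for some $q,q'$ with $\phi(q)\le\tau<\phi(q')$. Then
\begin{equation}\label{eq:bdry}
Q\cap\partial^*E_\tau\subseteq J\cup Z\cup\partial^*\Theta\cup Y_\tau .
\end{equation}
Let $y\in\bigcup_\tau Y_\tau$. Among the cubes whose cells have $y$ in their closure, let $p$ have the least generation, say $k$. The cells of the other such cubes do not meet $\operatorname{int}p$, so $y\in\partial p$. Let $q$ be one of these other cubes. For each generation strictly between those of $p$ and $q$, pick a cube containing $y$. These cubes belong to $\mathcal V$, because $y\in\overline{P_q}$. By \eqref{eq:face}, they form together with $p$ and $q$ a chain whose links are all at $y$. Hence $|\phi(p)-\phi(q)|\le\sum_{j\ge k}1/A_j$, and the set of $\tau$ with $y\in Y_\tau$ has measure at most twice this number. By Fubini's theorem and \eqref{eq:tame},
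\[
\int_0^1\hm(Y_\tau)\dd\tau\le2\sum_k\sum_{p\in\mathcal V_k}\hm(\partial p)\sum_{j\ge k}\frac1{A_j}\le C\sigma .
\]
In view of \eqref{eq:Theta} and \eqref{eq:bdry}, some $E'=E_\tau$ satisfies \eqref{eq:goal}.
\end{proof}

\subsection{Localization}
Given a point $x$ of a rectifiable set with a unit normal $\nn$, let $Q_r(x)$ be an open cube with center $x$, side length $2r$, and two faces orthogonal to $\nn$. For $\eta\in(0,1/4)$, we put
\[
Q_r^\pm(x):=\{y\in Q_r(x)\colon\pm(y-x)\cdot\nn>\eta r\},\qquad\Sigma_r(x):=Q_r(x)\setminus\big(Q_r^+(x)\cup Q_r^-(x)\big).
\]
We will use Morse's covering theorem \cite[Thm.~1.147]{FoLe}. It implies that every fine cover of a rectifiable set of finite area by closures of such cubes has a countable disjoint subfamily covering $\hm$-almost all of the set.

\begin{corollary}\label{cor:sep}
Let $u_n\rightsquigarrow u$. Along a subsequence, the following holds for $\hm$-a.e.\ $x\in J_u$, either orientation of the normal, and every $\eta\in(0,1/4)$. For all small $r$ and all $n\ge n(x,\eta,r)$, there is a set $E_n$ of finite perimeter with
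\begin{equation}\label{eq:localsep}
Q_r^+(x)\subseteq E_n\subseteq Q_r(x)\setminus Q_r^-(x),\qquad\hm(Q_r(x)\cap\partial^*E_n\setminus J_{u_n})\le\eta r^{d-1}.
\end{equation}
Moreover, the whole sequence satisfies
\begin{equation}\label{eq:lsc}
\hm(J_u\cap U)\le\liminf_{n\to\infty}\hm(J_{u_n}\cap U)\qquad\text{for all open }U\subseteq\R^d .
\end{equation}
\end{corollary}

\begin{proof}
Along a subsequence, $|e(u_n)|^2\dd x+\hm\res J_{u_n}$ converges weakly* to a finite measure $\xi$. At $\hm$-a.e.\ $x\in J_u$ we have $\limsup_{r\to0}r^{1-d}\xi(\overline{Q_{2r}(x)})<\infty$, see \cite[Thm.~2.56]{AFP}. We may also assume that each of the two half-spaces at $x$ is filled, in the sense of density, by one element $P_{j^\pm}$ of the partition \cite[Thm.~4.17]{AFP}. Here $j^+=j^-$ is allowed. In coordinates with $x=0$ and $Q_r(x)=rQ$, put $c:=|u^+(x)-u^-(x)|$ and
\[
\tilde u_n(y):=c^{-1}u_n(ry),\qquad a_n^\pm(y):=c^{-1}\big(a_n^{j^\pm}(ry)+u^\pm(x)\big).
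\]
There is $M=M(x)$ such that $\hm(J_{\tilde u_n}\cap2Q)\le M$ and $\|e(\tilde u_n)\|^2_{L^2(2Q)}\le Mr$ for small $r$ and large $n$. The quantity $\sup_Q|a_n^+-a_n^-|$ equals $1$ if $j^+=j^-$, and tends to infinity otherwise. The last hypothesis of Theorem \ref{thm:sep} holds for small $r$ and large $n$, by \eqref{eq:conv} and the definition of $u^\pm(x)$. This proves \eqref{eq:localsep}.

For \eqref{eq:lsc}, pass first to a subsequence attaining the lower limit. Since $\hm(Q_r(x)\cap\partial^*E_n)\ge(2r)^{d-1}$, we have for a.e.\ $x\in J_u$ and small $r$
\[
\liminf_{n\to\infty}\hm(J_{u_n}\cap Q_r(x))\ge(1-\eta)(2r)^{d-1}\ge(1-2\eta)\hm\big(J_u\cap\overline{Q_r(x)}\big).
\]
Cover $J_u\cap U$ by disjoint cubes of this kind contained in $U$, and let $\eta\to0$.
\end{proof}

The next result transfers different parts of a crack onto different sequences and keeps track of the price of each part. The construction by reflection follows \cite{FL,FS}.

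\begin{theorem}[Weighted jump transfer]\label{thm:transfer}
Let $g_n\to g$ in $H^1$ be boundary data. Let $w_n\ge0$ be Borel functions on $\Omega'$ with $\limsup_n\sup_{\Omega'}(w_n-\bar w)\le0$ for some $\bar w\in C(\overline{\Omega'})$. For $l=1,\dots,L$, let $u_n^l\rightsquigarrow u^l$ with $J_{u_n^l}\subseteq\overline\Omega$, and let $p^l$ be a finite measure on $\overline{\Omega'}$ such that
\begin{equation}\label{eq:price}
\limsup_{n\to\infty}\int_{F\cap J_{u_n^l}}w_n\dhm\le p^l(F)\qquad\text{for all closed }F\subseteq\overline{\Omega'}.
\end{equation}
On $J_{u^l}$, let $b^l$ be the density of the absolutely continuous part of $p^l$ with respect to $\hm\res J_{u^l}$. Elsewhere, let $b^l:=\infty$. Then every $v\in\Ad(g)$ satisfies
\[
\liminf_{n\to\infty}\ \inf_{z\in\Ad(g_n)}\Big(W(z)+\int_{J_z}w_n\dhm\Big)\le W(v)+\int_{J_v}\min\{\bar w,b^1,\dots,b^L\}\dhm .
\]
\end{theorem}

\begin{proof}
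Adding $g_n-g$ to the competitors, we may assume $g_n=g$. We pass to a subsequence along which Corollary \ref{cor:sep} holds for every $l$. Fix $\eps>0$. We split $J_v$ according to which function attains the minimum, and discard an $\hm$-null set carrying the singular parts of the measures $p^l\res J_{u^l}$. By regularity of measures, there are disjoint compact sets $G_l\subseteq J_v\cap J_{u^l}$, with union $G$, and open sets $U_l$ with $G_l\subseteq U_l\subseteq\Omega'$, such that
\begin{equation}\label{eq:split}
\int_{J_v\setminus G}\bar w\dhm+\sum_lp^l(\overline{U_l})\le\int_{J_v}\min\{\bar w,b^1,\dots,b^L\}\dhm+\eps .
\end{equation}

\emph{Step 1 (Covering).} Let $\eta\in(0,1/4)$. At a.e.\ $x\in G_l$, the normals of $J_v$ and $J_{u^l}$ agree. For all small $r\le\eta$, the cube $Q_r(x)$ then lies in $U_l$, it satisfies \eqref{eq:localsep} for the sequence $(u_n^l)_n$, and
\[
\hm(J_v\cap Q_r(x))\ge r^{d-1},\qquad\hm\big(J_v\cap\overline{Q_r(x)}\setminus\Sigma_r(x)\big)\le\eta r^{d-1}.
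\]
If $x\in\Omega$, we also require $Q_r(x)\Subset\Omega$. If $x\in\partial\Omega$, we take $\nn=\nn_\Omega(x)$, where $\nn_\Omega$ is the inner normal of $\Omega$, and require
\[
Q_r^+(x)\subseteq\Omega,\qquad Q_r^-(x)\subseteq\Omega_D,\qquad\int_{Q_r(x)\cap\partial\Omega}|\nn_\Omega-\nn|\dhm\le\eta r^{d-1}.
\]
This holds for a.e.\ such $x$ and small $r$. We choose finitely many of these cubes, with disjoint closures, which cover $G$ up to area $\eta$. Their radii satisfy $\sum r^{d-1}\le\hm(J_v)$, so their total volume is at most $2^d\eta\hm(J_v)$.

\emph{Step 2 (Boundary cubes).} For a cube centered on $\partial\Omega$, the set $F_n:=E_n\setminus\Omega$ lies in $\Sigma_r(x)$. The part of $\partial^*F_n$ outside $Q_r(x)\cap\partial\Omega$ is contained in the union of $Q_r(x)\cap\Omega_D\cap\partial^*E_n$ and the lateral boundary of $\Sigma_r(x)$. Since $J_{u_n^l}\subseteq\overline\Omega$, it has area at most $C\eta r^{d-1}$. On the remaining part, the outer normal of $F_n$ is $\nn_\Omega$. The integral of the outer normal over $\partial^*F_n$ vanishes. Taking its scalar product with $\nn$, we get $\hm(\partial^*F_n)\le C\eta r^{d-1}$. Thus we may replace $E_n$ by $E_n\cap\Omega$, at the price of replacing $\eta r^{d-1}$ by $C\eta r^{d-1}$ in \eqref{eq:localsep}.

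\emph{Step 3 (Transfer).} In each cube, use Lemma \ref{lem:refl} to extend $v|_{Q_r^\pm(x)}$ across $\Sigma_r(x)$ to functions $v^\pm$. In boundary cubes, take $v^-:=g$ instead. Define $v_n:=v^+$ on $E_n$ and $v_n:=v^-$ on $Q_r(x)\setminus E_n$. Outside the cubes, let $v_n:=v$. Then $v_n\in\gsbd(\Omega')$, $v_n=g$ on $\Omega_D$, and $v_n=v$ outside the slabs $\Sigma_r(x)$.

The quantity $\|e(v_n)-e(v)\|_{L^2}^2$ is bounded by $C$ times the integral of $|e(v)|^2+|e(g)|^2$ over the cubes. It therefore tends to zero as $\eta\to0$, uniformly in $n$. In a closed cube, $v_n$ jumps only on $J_{v^+}\cup J_{v^-}$, on $Q_r(x)\cap\partial^*E_n$, on $J_v\setminus\Sigma_r(x)$, and on the lateral boundary of $\Sigma_r(x)$. Hence, for large $n$ and up to a set of area at most $C\eta(1+\hm(J_v))$,
\begin{equation}\label{eq:jumpincl}
J_{v_n}\subseteq(J_v\setminus G)\cup\bigcup\nolimits_l\big(J_{u_n^l}\cap U_l\big).
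\end{equation}
In the compressible case, $v_n\in\Ad(g)$. We conclude from \eqref{eq:price}--\eqref{eq:jumpincl} by sending $n\to\infty$, $\eta\to0$, and $\eps\to0$.

\emph{Step 4 (Incompressibility).} Before choosing $\eta$, fix a ball $B\Subset\Omega$ with $\hm(\partial B)\le\eps$, and let $\psi(y):=y\chi_B(y)/(d|B|)$. Then $\int\tr e(\psi)\dd x=1$. The function $f_n:=\tr e(v_n)=\tr(e(v_n)-e(v))$ vanishes on $\Omega_D$. Put $c_n:=\int f_n\dd x$. Since $\Omega$ is a Lipschitz domain, Bogovskii's theorem gives $z_n\in H_0^1(\Omega;\R^d)$ with
\[
\operatorname{div}z_n=f_n-c_n\tr e(\psi),\qquad\|z_n\|_{H^1}+|c_n|\le C(\Omega,B)\|f_n\|_{L^2}.
\]
The function $v_n-z_n-c_n\psi$ belongs to $\Ad(g)$. The correction adds jump of area at most $\eps$, and its strain tends to zero as $\eta\to0$, uniformly in $n$. We conclude as before.
\end{proof}

\section{Compactness of the discrete evolution}\label{sec:compact}

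\subsection{The scheme and a priori estimates}
For $n\in\mathbb N$, let $t^m:=mT/n$. Starting from $u^0:=u_0$, $K^0:=J_{u_0}$, and $N^0:=\chi_{K^0}$, we define for $m=1,\dots,n$
\begin{equation}\label{eq:scheme}
\begin{gathered}
u^m\in\operatorname*{argmin}_{v\in\Ad(h(t^m))}\Big(\En(v)+\int_{J_v\setminus K^{m-1}}\kk^{m-1}\dhm\Big),\\
K^m:=J_{u^m},\qquad N^m:=N^{m-1}+\chi_{K^m\setminus K^{m-1}}.
\end{gathered}
\end{equation}
Here $\zeta^m$ and $\kk^m$ are obtained from $N^m$ as in \eqref{eq:tough}.

Let us check that a minimizer exists. The surface part of the functional is $\int_{J_v}(\bar w-f)\dhm$, where $\bar w:=\gamma+\kappa_0(\cdot,\zeta^{m-1})$ is continuous. By \ref{K2}, we have $0\le f\le\bar w-\gamma$, and $f$ vanishes outside the set $\{N^{m-1}\ge1\}$ of finite area. By Lusin's theorem, this set can be exhausted in measure by compact sets $F$ on which $f$ is continuous. The function $\bar w-f\chi_F$ is positive and lower semicontinuous. By \eqref{eq:lsc} and the layer cake formula, its integral over $J_v$ is lower semicontinuous with respect to $\rightsquigarrow$. These integrals approximate $\int_{J_v}(\bar w-f)\dhm$ uniformly in $v$. The direct method and Lemma \ref{lem:compact} now give a minimizer.

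For $t\in[t^m,t^{m+1})\cap[0,T]$, we write $u_n(t)$, $K_n(t)$, $N_n(t)$, $\zeta_n(t)$, $\kk_n(t)$ for the objects of step $m$, and $h_n(t):=h(t^m)$. We introduce the measures
\begin{gather*}
\mu_n(t):=\hm\res K_n(t),\qquad\nu_n(t):=N_n(t)\hm,\qquad\alpha_n^i(t):=\hm\res\{N_n(t)\ge i\}\quad(i\ge1),\\
\lambda_n(t):=\sum_{0<t^m\le t}\kk^{m-1}\,\hm\res(K^m\setminus K^{m-1}).
\end{gather*}
The discrete dissipation is $\|\lambda_n(t)\|$. Finally, let $w_n(t):=\gamma+\kk_n(t)\chi_{\Omega'\setminus K_n(t)}$.

\begin{lemma}[A priori estimates]\label{lem:apriori}
The quantities $\En(u_n(t))$, $\|\lambda_n(t)\|$, and $\|\nu_n(t)\|$ are bounded uniformly in $n$ and $t$. For all $s\le t$ and $v\in\Ad(h_n(t))$,
\begin{gather}
\En(u_n(t))\le W(v)+\int_{J_v}w_n(t)\dhm,\label{eq:dS}\\
\En(u_n(t))+\|\lambda_n(t)-\lambda_n(s)\|\le\En(u_n(s))+\int_s^t\langle u_n(\tau),\dot h(\tau)\rangle\dd\tau+o(1)\quad\text{as }n\to\infty.\label{eq:dE}
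\end{gather}
\end{lemma}

\begin{proof}
At step $m=0$, inequality \eqref{eq:dS} is the stability of $u_0$. Let $m\ge1$. Outside $K^m$ we have $N^m=N^{m-1}$. Since $\zeta^m\ge\zeta^{m-1}$, assumption \ref{K1} gives $\kk^m\ge\kk^{m-1}$ there. Hence
\[
\int_{J_v\setminus K^{m-1}}\kk^{m-1}\dhm\le\int_{K^m\setminus K^{m-1}}\kk^{m-1}\dhm+\int_{J_v\setminus K^m}\kk^m\dhm,
\]
and \eqref{eq:dS} follows from \eqref{eq:scheme}. The choice $v=h_n(t)$ bounds $\En(u_n(t))$.

Next, test \eqref{eq:scheme} with $u^{m-1}+g^m$, where $g^m:=h(t^m)-h(t^{m-1})$. This gives
\[
\En(u^m)+\int_{K^m\setminus K^{m-1}}\kk^{m-1}\dhm\le\En(u^{m-1})+\langle u^{m-1},g^m\rangle+W(g^m).
\]
Summing over $m$ and using the absolute continuity of $h$, we get \eqref{eq:dE}. This bounds $\|\lambda_n(t)\|$, and hence $\|\nu_n(t)\|\le\hm(J_{u_0})+\|\lambda_n(t)\|/\kappa_*$.
\end{proof}

\subsection{Limit measures}
The measures $\nu_n$, $\nu_n-\mu_n$, $\lambda_n$, and $\alpha_n^i$ are nonnegative and nondecreasing in time. Apply Helly's theorem to their integrals against a countable dense set of nonnegative continuous functions. We obtain a subsequence, fixed from now on, such that $\mu_n(t)$, $\nu_n(t)$, $\lambda_n(t)$, $\alpha^i_n(t)$ have weak* limits $\mu(t)$, $\nu(t)$, $\lambda(t)$, $\alpha^i(t)$ for \emph{every} $t$ and $i$. Then $\zeta_n(t)$ converges uniformly to
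\[
\bar\zeta(t):=\int\varrho(\cdot,y)\dd\nu(t)(y),
\]
and $\kappa_i(\cdot,\zeta_n(t))$ converges uniformly to $\bar\kappa_i(t):=\kappa_i(\cdot,\bar\zeta(t))$. We also set
\[
\beta^0:=\alpha^1,\qquad\beta^i:=\alpha^1-\alpha^i+\alpha^{i+1}\quad(i\ge1),
\]
so that $\beta^i(t)$ is the limit of $\hm\res\{N_n(t)\notin\{0,i\}\}$.

For $s\le t$, let $\Delta$ denote the increment from $s$ to $t$. We have $\alpha^1\ge\alpha^2\ge\cdots$, $\sum_i\alpha^i\le\nu$, and
\begin{gather}
\Delta\alpha^i\ge0,\qquad\sum\nolimits_i\Delta\alpha^i\le\Delta\nu,\qquad\Delta\mu\le\Delta\nu,\label{eq:m1}\\
\Delta\mu\le\Delta\alpha^1+\beta^0(s),\qquad\Delta\mu\le\Delta\alpha^{i+1}+\Delta\alpha^1+\beta^i(s)\quad(i\ge1),\label{eq:m2}\\
\Delta\lambda\ge\kappa_*\Delta\nu+\sum\nolimits_{i\ge0}\big(\bar\kappa_i(s)-\kappa_*\big)\Delta\alpha^{i+1},\label{eq:m3}\\
\Delta\lambda\ge\bar\kappa_0(s)\Delta\nu\qquad\text{in case \ref{K2}(a)}.\label{eq:m4}
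\end{gather}
Each of these is the limit of a pointwise inequality for the discrete densities, with the series truncated first. For \eqref{eq:m2}, note that a point of $K_n(t)\setminus K_n(s)$ has $N_n(t)>N_n(s)$, and distinguish whether $N_n(s)$ equals $0$, equals $i$, or neither. For \eqref{eq:m3} and \eqref{eq:m4}, note that raising the count from $i$ to $i+1$ after time $s$ costs at least $\kappa_i(\cdot,\zeta_n(s))$, by \ref{K1}.

\subsection{Limit displacements and cracks}
We now test \eqref{eq:dS} with a transferred copy of the limit. This device is used in \cite[Sct.~5.4]{FSS} to prove convergence of elastic energies. With healing, it also shows that no crack area survives away from the limiting crack.

\begin{lemma}\label{lem:ident}
Suppose that, along some subsequence, $t_n\to t$, $\mu_n(t_n)\overset{*}{\rightharpoonup}\mu(t)$, and $u_n(t_n)\rightsquigarrow u\in\Ad(h(t))$. Then $e(u_n(t_n))\to e(u)$ in $L^2$, and
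\[
\hm\res J_u\le\mu(t)\ll\hm\res J_u .
\]
Moreover, $J_u$ and $e(u)$ are determined by $\mu(t)$ and $h(t)$.
\end{lemma}

\begin{proof}
The lower bound on $\mu(t)$ follows from \eqref{eq:lsc}. Let $\mu^a$ be the absolutely continuous part of $\mu(t)$ with respect to $\hm\res J_u$. Since $w_n(t_n)=\gamma$ on $K_n(t_n)$, Theorem \ref{thm:transfer} applies with $L=1$, $p^1=\gamma\mu(t)$, and $\bar w=\gamma+\kappa^*$, along every further subsequence. With \eqref{eq:dS} we get
\[
\limsup_{n\to\infty}W(u_n(t_n))+\gamma\|\mu(t)\|\le W(v)+\gamma\|\mu^a\|
\]
for all $v\in\Ad(h(t))$ with $J_v\subseteq J_u$. Take $v=u$ and use the weak lower semicontinuity of $W$. We obtain $\mu(t)=\mu^a$ and $W(u_n(t_n))\to W(u)$, which gives the strong convergence. In particular, $\mu(t)$ determines $J_u$. The inequality also shows that $u$ minimizes $W$ among all such $v$. This determines $e(u)$ by strict convexity.
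\end{proof}

For each $t$, choose by Lemma \ref{lem:compact} a limit $u(t)\in\Ad(h(t))$ of a subsequence of $u_n(t)$, with $u(0):=u_0$. Put $K(t):=J_{u(t)}$. By Lemma \ref{lem:ident}, every other such limit has the same crack and the same strain. Therefore, without further extraction,
\begin{equation}\label{eq:ident}
e(u_n(t))\to e(u(t))\ \text{ in }L^2,\qquad\hm\res K(t)\le\mu(t)\ll\hm\res K(t)\qquad\text{for all }t .
\end{equation}

The map $t\mapsto e(u(t))$ is continuous outside a countable set. Indeed, $\mu$ is a difference of nondecreasing families, so it is continuous in total variation at all but countably many $t$. Let $t_j\to t$ for such a $t$. A diagonal argument gives $n_j\to\infty$ with $\mu_{n_j}(t_j)\overset{*}{\rightharpoonup}\mu(t)$ and $\|e(u_{n_j}(t_j))-e(u(t_j))\|_{L^2}\to0$. Lemmas \ref{lem:compact} and \ref{lem:ident} then yield $e(u(t_j))\to e(u(t))$.

Restricting \eqref{eq:m1} to $K(t)\setminus K(s)$ and using \eqref{eq:ident}, we find $\Delta\nu\ge\hm\res(K(t)\setminus K(s))$. Hence $K$ has finite variation, and its counting function satisfies
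\begin{equation}\label{eq:nuN}
N(t)\hm\le\nu(t).
\end{equation}
This proves condition (i) of Definition \ref{def:evol}. Finally, \eqref{eq:dE} and dominated convergence give
\begin{equation}\label{eq:upper}
W(u(t))+\|p(s,t)\|\le W(u(s))+\gamma\|\mu(s)\|+\int_s^t\langle u(\tau),\dot h(\tau)\rangle\dd\tau,
\end{equation}
where $p(s,t):=\lambda(t)-\lambda(s)+\gamma\mu(t)$.

\section{Relaxed stability and convergence of the memory}\label{sec:relaxed}

The set $S:=\{N(T)\ge1\}$ has finite area and contains every $K(t)$. From now on, the value of a measure at a point of $S$ means the density of its absolutely continuous part with respect to $\hm\res S$.

\subsection{Relaxed stability}
At the discrete level, the crack of a competitor at time $s$ can be realized in four ways. One can leave it where it is, use the current crack, reopen a scar, or copy the crack that the discrete evolution has at a later time $t$. Accordingly, for $s\le t$ let $b_{s,t}$ be the pointwise minimum of those of the following prices that apply:
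\begin{align}
&\gamma+\bar\kappa_0(s)&&\text{everywhere},\label{eq:b1}\\
&\gamma\mu(s)&&\text{on }K(s),\label{eq:b2}\\
&(\gamma+\bar\kappa_i(s))\alpha^1(s)+\kappa^*\beta^i(s)&&\text{on }\{N(s)=i\},\ i\ge1,\label{eq:b3}\\
&p(s,t)&&\text{on }K(t).\label{eq:b4}
\end{align}

\begin{lemma}\label{lem:relaxed}
For $s\le t$ and $v\in\Ad(h(s))$,
\begin{equation}\label{eq:relaxed}
W(u(s))+\gamma\|\mu(s)\|\le W(v)+\int_{J_v}b_{s,t}\dhm .
\end{equation}
\end{lemma}

\begin{proof}
We combine \eqref{eq:dS} with Theorem \ref{thm:transfer} for $w_n=w_n(s)$. By \ref{K2}, we may take \eqref{eq:b1} as $\bar w$. For finitely many times $\tau$, there is a common subsequence along which each $u_n(\tau)$ converges, in the sense of $\rightsquigarrow$, to a function with jump set $K(\tau)$. It remains to check \eqref{eq:price}.

For the sequence $u_n(s)$, it holds with the measure \eqref{eq:b2}. For $u_n(t)$, it holds with \eqref{eq:b4}. Indeed, every point of $K_n(t)\setminus K_n(s)$ is broken at some first step after $s$, and by \ref{K1} this costs at least $\kk_n(s)$. Thus
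\[
w_n(s)\hm\res K_n(t)\le\gamma\mu_n(t)+\lambda_n(t)-\lambda_n(s).
\]
For $u_n(\tau)$ with $\tau\le s$, it holds with the measure \eqref{eq:b3} for each $i\ge1$. This is because $K_n(\tau)\subseteq\{N_n(s)\ge1\}$ and
\[
w_n(s)\le\gamma+\kappa_i(\cdot,\zeta_n(s))+\kappa^*\chi_{\{N_n(s)\ne i\}}.
\]
The set $\{N(s)\ge1\}$ is a countable union of sets $K(\tau)$ with $\tau\le s$. We apply the theorem with finitely many pairs $(\tau,i)$, and exhaust all pairs by dominated convergence.
\end{proof}

By \eqref{eq:b4}, the \emph{defect}
\[
R(s,t):=p(s,t)-b_{s,t}\,\hm\res K(t)
\]
is a nonnegative measure. It is the amount by which the price actually paid exceeds the cheapest way of producing $K(t)$. We test \eqref{eq:relaxed} with $v=u(t)-h(t)+h(s)$ and add \eqref{eq:upper}. This gives
\begin{equation}\label{eq:defect}
\|R(s,t)\|\le\err(s,t):=\int_s^t\langle u(\tau)-u(t),\dot h(\tau)\rangle\dd\tau+W\big(h(t)-h(s)\big).
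\end{equation}
For a partition $\pi$, let $R_\pi$ and $\err_\pi$ be the sums of these quantities over consecutive nodes. The map $t\mapsto e(u(t))$ is bounded and continuous a.e., and $h$ is absolutely continuous. Hence
\begin{equation}\label{eq:errzero}
\|R_\pi\|\le\err_\pi\to0\qquad\text{as the mesh of $\pi$ tends to zero}.
\end{equation}

\subsection{Multiplicity one}

\begin{proposition}\label{prop:mult}
For every $t\in[0,T]$ we have $\mu(t)=\hm\res K(t)$ and $\nu(t)=N(t)\hm$. In case \ref{K2}\textup{(b)}, we also have $\alpha^i(t)=\hm\res\{N(t)\ge i\}$ for all $i\ge1$.
\end{proposition}

\begin{proof}
\emph{Step 1 (Reduction to a single point).} Fix $t>0$. Choose nested partitions $\pi_l$ of $[0,t]$ with vanishing mesh and $N_{\pi_l}\uparrow N(t)$. By \eqref{eq:ident}, the measures $R_{\pi_l}$ and $\lambda(t)$ have the same singular part with respect to $\hm\res S$. It vanishes by \eqref{eq:errzero}. By \eqref{eq:m3}, the measures $\nu(t)$ and $\alpha^i(t)$ are then absolutely continuous as well, and it suffices to compare densities.

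Passing to a subsequence, we have $R_{\pi_l}(x)\to0$ for a.e.\ $x\in S$. Fix such a point with $N(t,x)<\infty$, at which the inequalities \eqref{eq:Nsuper} and those of Section \ref{sec:compact} hold for all the countably many nodes. From now on, everything is evaluated at $x$. The constants $C$ may depend on $x$ and $t$, but not on the partition.

Let $\pi=\pi_l=\{s_0<\dots<s_m\}$ with $l$ so large that $N_\pi=N(t)$. A subscript $j$ means evaluation at $s_j$, and $\Delta$ is the increment from $s_{j-1}$ to $s_j$. Put $\chi_j:=\chi_{K(s_j)}$ and $r_j:=R(s_{j-1},s_j)\ge0$. Call $j$ an \emph{opening} if $\chi_{j-1}=0$ and $\chi_j=1$. By the choice of $l$, we have $N_j=N_{j-1}+1$ at openings, and $N_j=N_{j-1}$ otherwise. Define the excess
\[
X_j:=\gamma(\mu_j-\chi_j)+\kappa_*Y_j,\qquad Y_j:=(\nu_j-N_j)+\big(1-\alpha_j^{N_j}\big)^+,
\]
where the last term is omitted if $N_j=0$ or if \ref{K2}(a) holds. By \eqref{eq:ident} and \eqref{eq:nuN}, all three terms are nonnegative, and $\mu_j=0$ if $\chi_j=0$. Also, $X_0=0$. We will show that
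\begin{equation}\label{eq:gronwall}
X_j\le C(X_{j-1}+r_j)\ \text{ at openings},\qquad X_j\le X_{j-1}+r_j\ \text{ otherwise}.
\end{equation}
There are at most $N(t)$ openings, so \eqref{eq:gronwall} gives $X_m\le C^{N(t)}R_{\pi_l}$, assuming $C\ge1$. The left-hand side does not depend on $l$. Hence $X_m=0$, that is, $\mu(t)=\chi_{K(t)}$ and $\nu(t)=N(t)$. In case (b) we also get $\alpha^i(t)\ge1$ for $i\le N(t)$. Since $\sum_i\alpha^i(t)\le N(t)$, this determines all $\alpha^i(t)$.

\emph{Step 2 (Steps without opening).} Here $Y_j\le Y_{j-1}+\Delta\nu$, since the $\alpha^i$ are nondecreasing in time. Moreover, $\kappa_*\Delta\nu\le\Delta\lambda$ by \eqref{eq:m3}. If $\chi_j=0$, then $\mu_j=0$ and $r_j=\Delta\lambda$. If $\chi_{j-1}=\chi_j=1$, then $r_j\ge\Delta\lambda+\gamma\Delta\mu$ by \eqref{eq:b2}. In both cases $X_j\le X_{j-1}+r_j$.

\emph{Step 3 (Openings).} Now $\Delta\mu=\mu_j\ge1$. We write $i:=N_{j-1}$ and $Y:=Y_{j-1}$, and we evaluate $\bar\kappa_0$ and $\bar\kappa_i$ at time $s_{j-1}$.

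In case (a), we have $\Delta\nu\ge1$ by \eqref{eq:m1}. Inequalities \eqref{eq:m4} and \eqref{eq:b1} give
\[
\bar\kappa_0(\Delta\nu-1)+\gamma(\mu_j-1)\le r_j,
\]
and hence $X_j\le X_{j-1}+r_j$.

Consider case (b). We first show that a small excess makes reopening almost as cheap as it should be. If $i\ge1$, then $\alpha^1+\alpha^{i+1}\le\nu-(i-1)\alpha^i$ at time $s_{j-1}$. This yields $\alpha^1_{j-1}\le1+iY$ and $\beta^i_{j-1}\le iY$. If $i=0$, then $\beta^0_{j-1}\le\nu_{j-1}=Y$. Using \eqref{eq:b3} for $i\ge1$ and \eqref{eq:b1} for $i=0$, we obtain
\begin{equation}\label{eq:open1}
\Delta\lambda+\gamma\mu_j=b_{s_{j-1},s_j}+r_j\le\gamma+\bar\kappa_i+CY+r_j .
\end{equation}
Next we bound the price paid from below. Let $a:=\Delta\alpha^{i+1}$. Let $a':=\Delta\alpha^1$ if $i\ge1$, and $a':=0$ if $i=0$. Thus $a'$ measures the virgin material broken next to an existing scar. Put $a'':=\Delta\nu-a-a'$ and $\theta:=a+a'-1$. By \eqref{eq:m1}--\eqref{eq:m3},
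\[
a',a''\ge0,\qquad\theta\ge-CY,\qquad\Delta\lambda\ge\bar\kappa_ia+\bar\kappa_0a'+\kappa_*a''.
\]
Inserting the last inequality into \eqref{eq:open1}, we find
\[
\bar\kappa_i\theta+(\bar\kappa_0-\bar\kappa_i)a'+\kappa_*a''+\gamma(\mu_j-1)\le CY+r_j .
\]
For $1\le i\le N(t)$, the difference $\bar\kappa_0-\bar\kappa_i$ is bounded below by a positive constant, by \ref{K1}, \ref{K2}(b), and the boundedness of $\bar\zeta$. Therefore
\[
|\theta|+a'+a''+(\mu_j-1)\le C(Y+r_j).
\]
Finally, $\nu_j-N_j=(\nu_{j-1}-N_{j-1})+\theta+a''$ and $\alpha_j^{i+1}\ge a=1+\theta-a'$. This proves \eqref{eq:gronwall}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ and $K$ be as in Section \ref{sec:compact}. Condition (i) of Definition \ref{def:evol} was verified there. The convergence of the strains and of the measures follows from \eqref{eq:ident} and Proposition \ref{prop:mult}. In particular, $\bar\zeta=\zeta$, so $\kk(t)=\bar\kappa_i(t)$ on $\{N(t)=i\}$.

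\emph{Step 1 (Stability).} Apply Lemma \ref{lem:relaxed} with $s=t$. By Proposition \ref{prop:mult}, the left-hand side of \eqref{eq:relaxed} is $\En(u(t))$, and \eqref{eq:b2} gives $b_{t,t}\le\gamma$ on $K(t)$. We claim that $b_{t,t}\le\gamma+\kk(t)$ elsewhere. In case (a), and on $\{N(t)=0\}$, this is \eqref{eq:b1}. In case (b), we have $\alpha^1(t)=1$ and $\beta^i(t)=0$ on $\{N(t)=i\}$ for $i\ge1$, so it follows from \eqref{eq:b3}. Thus \eqref{eq:S} holds.

\emph{Step 2 (Energy balance).} Let $s\le t$, and consider a point of $K(t)\setminus K(s)$ with $N(s)=i$. By \eqref{eq:Nsuper} and Proposition \ref{prop:mult}, we have $\Delta\nu\ge1$ there, and in case (b) also $\Delta\alpha^{i+1}=1$. Hence \eqref{eq:m3} or \eqref{eq:m4} gives $\Delta\lambda\ge\kk(s)$ on $K(t)\setminus K(s)$. So $\Di_\pi\le\|\lambda(t)\|$ for every partition $\pi$ of $[0,t]$.

Put
\[
I(t):=\En(u_0)-\En(u(t))+\int_0^t\langle u(s),\dot h(s)\rangle\dd s .
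\]
By \eqref{eq:upper}, we have $\|\lambda(t)\|\le I(t)$. For the opposite bound, test \eqref{eq:S} at time $s_{j-1}$ with $u(s_j)-h(s_j)+h(s_{j-1})$, and sum over the nodes of $\pi$. With the notation of \eqref{eq:defect}, this gives $I(t)\le\Di_\pi+\err_\pi$. Altogether,
\[
I(t)-\err_\pi\le\Di_\pi\le\|\lambda(t)\|\le I(t).
\]
By \eqref{eq:errzero}, the limit $\Di(t)$ exists and equals $I(t)=\|\lambda(t)\|=\lim_n\|\lambda_n(t)\|$. This proves \eqref{eq:E} and the convergence of the dissipations.
\end{proof}

\appendix

\section{Nonexistence for tough scars}\label{sec:app}

In the example, a bar is broken at its weakest cross-section, heals, and is loaded again. The second crack would have to lie as close as possible to the scar without lying on it.

\begin{proof}[Proof of Proposition \ref{prop:nonex}]
Let $\Omega=(-1,1)\times(0,1)^{d-1}$ and $\Omega'=(-2,2)\times(0,1)^{d-1}$. Let $\mathbb C$ be the identity, $\gamma=1$, $T=4$, and $h(t,x)=f(t)x_1e_1$ with $f(t)=|t-1|$. Then $W(h(t))=f(t)^2$.

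\emph{Step 1 (Two lower bounds).} Let $v\in\Ad(h(t))$. On each line in direction $e_1$ which misses $J_v$, the integral of $e_{11}(v)$ over $(-1,1)$ is $2f$. By slicing and Jensen's inequality,
\begin{equation}\label{eq:A1}
W(v)\ge f^2\big(1-\hm(J_v)\big)^+ .
\end{equation}
If $\hm(J_v)$ is small, we also have
\begin{equation}\label{eq:A2}
W(v)\ge f^2-C\hm(J_v)^{\frac d{d-1}}.
\end{equation}
To see this, apply Theorem \ref{thm:korn} to $z:=v-h(t)$ on $\Omega'$. The resulting function $w$ vanishes on $\Omega_D\setminus\omega$, which is at least half of $\Omega_D$. So $\|w\|_{H^1}\le C\|e(z)\|_{L^2}$ by Korn's inequality. Let $\varphi:=\min\{1,2-|x_1|\}$. Integrating by parts, we get
\[
\Big|\int_\Omega e_{11}(z)\dd x\Big|=\Big|\int_\omega\varphi\,e_{11}(z-w)\dd x-\int_{\omega\cap\Omega_D}w_1\,\partial_1\varphi\dd x\Big|\le C|\omega|^{1/2}\|e(z)\|_{L^2}.
\]
Since $W(v)=f^2+f\int_\Omega e_{11}(z)\dd x+\frac12\|e(z)\|_{L^2}^2$, Young's inequality yields \eqref{eq:A2}.

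\emph{Step 2 (The contradiction).} Let $u_0:=\operatorname{sign}(x_1)e_1$ on $\Omega$ and $u_0:=h(0)$ on $\Omega_D$. Then $J_{u_0}=\Omega\cap\{x_1=0\}$ and $\En(u_0)=1$. By \eqref{eq:A1}, $u_0$ minimizes $\En$ on $\Ad(h(0))$, so it is stable. Suppose that an evolution $u$ starts from $u_0$, and let $S:=\{N(T)\ge1\}$.

Testing \eqref{eq:S} with $h(t)$ gives $\En(u(t))\le f(t)^2$. In particular, $\En(u(1))=0$ and $K(1)=\emptyset$. Since $N(1)\ge1$ on $J_{u_0}$, we have $\kk(1)>3$ at $\hm$-a.e.\ point of $\Omega'$. For $t>1$, the Cauchy--Schwarz inequality gives $\langle u(t),\dot h(t)\rangle\le2f(t)$. By \eqref{eq:E} and \eqref{eq:Dlocal},
\[
\En(u(t))+\int_{K(t)}\kk(1)\dhm\le\En(u(t))+\Di(t)-\Di(1)\le f(t)^2 .
\]
For $t>3$ we have $f(t)^2>4$, and \eqref{eq:A1} gives $W(u(t))+4\hm(K(t))\ge4$. Hence
\[
\int_{K(t)}(\kk(1)-3)\dhm\le f(t)^2-4\to0\qquad\text{as }t\downarrow3 .
\]
The integrand is positive, and all $K(t)$ lie in the set $S$ of finite area. Thus $\hm(K(t))\to0$ as $t\downarrow3$. By \eqref{eq:A2}, it follows that $\En(u(t))\ge f(t)^2>4$ for $t>3$ close to $3$.

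On the other hand, $\hm(S\cap\{x_1=\eps\})=0$ for all but countably many $\eps\in(0,1)$. Test \eqref{eq:S} with the function equal to $f(t)\operatorname{sign}(x_1-\eps)e_1$ on $\Omega$. This gives $\En(u(t))\le4+\eps$ for arbitrarily small $\eps$, a contradiction.
\end{proof}

\begin{thebibliography}{PLLR17}

\bibitem[AFP00]{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem[CCS22]{CCS} F.~Cagnetti, A.~Chambolle, and L.~Scardia. Korn and Poincar\'e--Korn inequalities for functions with a small jump set. \emph{Math. Ann.} 383 (2022), 1179--1216.

\bibitem[Cha03]{Cha} A.~Chambolle. A density result in two-dimensional linearized elasticity, and applications. \emph{Arch. Ration. Mech. Anal.} 167 (2003), 211--233.

\bibitem[CC19]{CC19} A.~Chambolle and V.~Crismale. A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies. \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1329--1378.

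\bibitem[CC23]{CC23} A.~Chambolle and V.~Crismale. Equilibrium configurations for nonhomogeneous linearly elastic materials with surface discontinuities. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 24 (2023). arXiv:2006.00480.

\bibitem[CF26]{CF} V.~Crismale and M.~Friedrich. Quasistatic evolution of cohesive-type fracture. Preprint, 2026. arXiv:2607.02261.

\bibitem[Dal13]{DM} G.~Dal~Maso. Generalised functions of bounded deformation. \emph{J. Eur. Math. Soc.} 15 (2013), 1943--1997.

\bibitem[DFT05]{DFT} G.~Dal~Maso, G.~A.~Francfort, and R.~Toader. Quasistatic crack growth in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.} 176 (2005), 165--225.

\bibitem[DT02]{DT} G.~Dal~Maso and R.~Toader. A model for the quasi-static growth of brittle fractures: existence and approximation results. \emph{Arch. Ration. Mech. Anal.} 162 (2002), 101--135.

\bibitem[Fed69]{Fed} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

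\bibitem[FoL07]{FoLe} I.~Fonseca and G.~Leoni. \emph{Modern methods in the calculus of variations: $L^p$ spaces}. Springer, 2007.

\bibitem[FGL19]{FGL} G.~A.~Francfort, A.~Giacomini, and O.~Lopez-Pamies. Fracture with healing: a first step towards a new view of cavitation. \emph{Anal. PDE} 12 (2019), 417--447.

\bibitem[FL03]{FL} G.~A.~Francfort and C.~J.~Larsen. Existence and convergence for quasi-static evolution in brittle fracture. \emph{Comm. Pure Appl. Math.} 56 (2003), 1465--1500.

\bibitem[FM98]{FM} G.~A.~Francfort and J.-J.~Marigo. Revisiting brittle fracture as an energy minimization problem. \emph{J. Mech. Phys. Solids} 46 (1998), 1319--1342.

\bibitem[Fri18]{Fri} M.~Friedrich. A piecewise Korn inequality in $SBD$ and applications to embedding and density results. \emph{SIAM J. Math. Anal.} 50 (2018), 3842--3918.

\bibitem[FLS24]{FLS} M.~Friedrich, C.~Labourie, and K.~Stinson. Strong existence for free discontinuity problems in linear elasticity. 2024. arXiv:2402.09396.

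\bibitem[FS18]{FS} M.~Friedrich and F.~Solombrino. Quasistatic crack growth in 2d-linearized elasticity. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 35 (2018), 27--64.

\bibitem[FSS24]{FSS} M.~Friedrich, P.~Steinke, and K.~Stinson. Linearization of quasistatic fracture evolution in brittle materials. arXiv preprint, 2024.

\bibitem[KFL18]{KFL} A.~Kumar, G.~A.~Francfort, and O.~Lopez-Pamies. Fracture and healing of elastomers: a phase-transition theory and numerical implementation. \emph{J. Mech. Phys. Solids} 112 (2018), 523--551.

\bibitem[MR15]{MR} A.~Mielke and T.~Roub\'i\v{c}ek. \emph{Rate-independent systems: theory and application}. Springer, 2015.

\bibitem[PLLR17]{PLLR} X.~Poulain, V.~Lef\`evre, O.~Lopez-Pamies, and K.~Ravi-Chandar. Damage in elastomers: nucleation and growth of cavities, micro-cracks, and macro-cracks. \emph{Int. J. Fract.} 205 (2017), 1--21.

\end{thebibliography}

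\end{document}
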